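\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ash}{arsinh}

\begin{document}

\title[Nonlinear systems with triple effective characteristics]
{Cauchy problem for nonlinear hyperbolic systems with triple effective characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cauchy problem for a fully nonlinear system, hyperbolic for $t\ge0$, is locally well posed for effectively hyperbolic data. Triple characteristics on $t=0$ are allowed. No condition is imposed on the discriminant or on the lower order terms, and the loss of derivatives does not depend on the regularity of the data. This extends the theorems of Nishitani--Petkov and of Nishitani on linear scalar operators. The proof rests on tame estimates, obtained from a maximum principle for the FBI transform.
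\end{abstract}

\subjclass[2020]{Primary 35L55, Secondary 35L30, 35L80}
\keywords{Nonlinear Cauchy problem, effective hyperbolicity, triple characteristics, tame estimates}
\maketitle

\section{Introduction}

Let $y=(t,x)\in\R^{1+n}$. We are concerned with the Cauchy problem
\begin{equation}\label{eq:CP}
\pa_t^qu=F(y,Ju),\qquad \pa_t^ju(0,x)=\phi_j(x),\quad 0\le j<q,
\end{equation}
for $t\ge0$ near the origin. Here $u$ is a vector of real functions, $F$ is $C^\infty$, and $Ju$ is the collection of the derivatives $\pa^\alpha u$, $|\alpha|\le q$, other than $\pa_t^qu$. With $\eta=(\tau,\xi)$, the linearized system has the principal symbol
\[
L(y,U,\eta)=\tau^qI-\sum_{|\alpha|=q}\pa_{U_\alpha}F(y,U)\,\eta^\alpha .
\]
We fix a real polynomial $p(y,U,\eta)$ in $\eta$, homogeneous of degree $m$ and monic in $\tau$, and a matrix polynomial $Q(y,U,\eta)$, both with smooth coefficients, such that
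\begin{equation}\label{eq:LQ}
LQ=QL=p\,I .
\end{equation}
One can always take $p=\det L$, but a polynomial of lower degree may be available, as in Example \ref{ex:euler}. The polynomial $p$ is {\it hyperbolic} if its roots in $\tau$ are real for real $\xi$.

The data $\phi=(\phi_j)$ and the equation determine the Taylor expansion of $Ju$ in powers of $t$. Fix an integer $K\ge2$, as large as we wish, and a number $\delta_0>0$. Let $J_\phi(y)$ be this expansion truncated at the degree $K$. We call $\phi$ {\it admissible} if
\begin{equation}\tag{A}
p(y,U,\cdot)\ \text{ is hyperbolic for }\ 0\le t\le\delta_0,\quad |x|\le\delta_0,\quad |U-J_\phi(y)|\le t^K .
\end{equation}
For a linear system this is just hyperbolicity for $t\ge0$. A symbol $p^0(y,\eta)$ is called {\it effectively hyperbolic at the origin} if its fundamental matrix has a nonzero real eigenvalue at each point $(0,\eta)$, $\eta\ne0$, where $dp^0=0$. Our second assumption is that
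\begin{equation}\tag{B}
p(y,J_\phi(y),\eta)\ \text{ is effectively hyperbolic at the origin.}
\end{equation}
The roots at the origin are then at most triple, and at a triple root (B) says that the $\pa_t\pa_\tau$ derivative of the symbol is not zero.

For linear scalar operators, Ivrii and Petkov \cite{IP} showed that (B) is necessary for $C^\infty$ well-posedness with arbitrary lower order terms, and Ivrii conjectured the converse. For double characteristics the conjecture was proved by Iwasaki \cite{Iw1} and Nishitani \cite{N1}. Triple characteristics were treated by Ivrii \cite{I} when the symbol has a smooth factorization. Bernardi, Bove and Petkov \cite{BBP} and Nishitani and Petkov \cite{NP1,NP2} treated them under conditions which bound the discriminant from below by $ct^3|\xi|^6$. After the partial results of \cite{N2}, Nishitani \cite{N3} proved the whole conjecture for linear scalar operators with $C^\infty$ coefficients. Nonlinear equations with double effective characteristics were solved by Iwasaki \cite{Iw2} with the Nash--Moser method. We know of no corresponding result for triple characteristics.

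We show that the statement conjectured by Ivrii is true for fully nonlinear systems. By Theorem \ref{thm:main}, conditions (A) and (B) imply existence, uniqueness and continuous dependence for \eqref{eq:CP}. Data of class $C^k$, with $k$ large or infinite, give a solution of class $C^{k-\ell}$, and neither $\ell$ nor the domain of existence depends on $k$. The well-posedness results of \cite{NP2} and \cite{N3} are the linear scalar case with $k=\infty$, and they are not used in the proof. Here are two problems to which the theorem applies.

\begin{exa}
Write $v=\pa_{x_1}u$ and consider, with an arbitrary smooth $G$, the equation
\[
\pa_t^3u=3(u+v^2)\Delta_x\pa_tu-2v(3u-v^2)\pa_{x_1}^3u+G\big(y,(\pa^\alpha u)_{|\alpha|\le2}\big).
\]
Since $(u+v^2)^3-v^2(3u-v^2)^2=u(u-3v^2)^2$, it is hyperbolic for $u\ge0$. Conditions (A) and (B) hold if $\phi_0\ge0$, $\phi_0(0)=0$ and $\phi_1(0)>0$. There is a triple root at the origin, and there are double roots on the unknown surface $u=3v^2$. For $\phi_0=x_1^2$ this surface reaches the origin from the region $t>0$.
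\end{exa}

\begin{exa}\label{ex:euler}
Consider the compressible Euler equations for the density $\varrho>0$, the velocity $v$ and the entropy $S$, with a pressure law $\pi(\varrho,S)$. Put $\tau'=\tau+v\cdot\xi$. Then $L=\tau'I+A$ with $A^3=\pi_\varrho|\xi|^2A$, so \eqref{eq:LQ} holds with
\[
p=\tau'(\tau'^2-\pi_\varrho|\xi|^2).
\]
Suppose that initially $\pi_\varrho\ge0$, with equality at $x=0$, as for a van der Waals fluid touching the spinodal. Then (A) and (B) hold if $\pi_{\varrho\varrho}\operatorname{div}v<0$ at the origin. There $\det L$ has a root of multiplicity $n+2$, and $A$ has a Jordan block of size three if $\pi_S\neq0$.
\end{exa}

\begin{rem}
Under the lower bounds for the discriminant used in \cite{BBP,NP1,NP2}, hyperbolicity has to be checked only on the formal solution (Corollary \ref{cor:disc}). We do not determine the best value of $\ell$, which depends on the lower order terms already in the linear case \cite{IP}. For systems (B) is only a sufficient condition, as symmetric systems show.
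\end{rem}

The nonlinear problem requires linear estimates which are uniform under perturbations of the principal symbol and linear in the high norms of the coefficients. Differentiating the equation does not give them, because this changes the lower order terms and with them the loss of derivatives. We use instead the FBI transform with exponential weights, in the spirit of \cite{Sj,Ma}, and look at a point where the weighted transform is maximal. At such a point the operator acts as multiplication by a complex value of its principal symbol, up to an error of the size of a lower order term.

In Section 2 we construct weights for which this value dominates the error. Two of their ingredients are known. The term $\log t$ corresponds to the weight $t^{-N}$ of \cite{BBP,NP1,NP2}, and the inverse hyperbolic sine of a time function corresponds to Nishitani's weight \cite{N1,N3}. At triple characteristics we add a third term, which depends on $\tau$. Section 3 contains the maximum principle, Section 4 the tame estimates, and Section 5 the main theorem.

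\section{Weight functions}

We write $z=(y,\eta)$, $X=(x,\xi)$, $Z=(\tau,X)$ and $D=-i\pa_y$. The Hamilton vector of $g$ is $H_g=(g_\eta,-g_y)$, so that $H_t=-\pa_\tau$. For real $a$ we put $a_\pm=\max(\pm a,0)$. The $C^k$ norm is denoted by $\|\cdot\|_k$, and $\|P\|_k$ is the $C^k$ norm of the coefficients of $P$.

Let $B$ be a closed ball in $\R^{1+n}$ with center $0$ and radius at most $1/32$. In Sections 2--4 we consider operators
\begin{equation}\label{eq:P}
P=p(y,D)I+\sum_{|\alpha|<m}b_\alpha(y)D^\alpha .
\end{equation}
The $b_\alpha$ are complex matrices, and $p$ is real, homogeneous of degree $m$, monic in $\tau$ and hyperbolic in $B\cap\{t\ge0\}$. Fix one such operator $P^0$ with smooth coefficients, whose symbol $p^0$ is effectively hyperbolic at the origin. Let $\cP(d,\delta)$ be the set of operators \eqref{eq:P} with $\|P-P^0\|_d\le\delta$, where $d\ge m+n+5$ and $\delta\le1$. In this section the constants $c,C$ do not depend on $P\in\cP(d,\delta)$ or on $d$.

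For real $y,y'$, complex $\eta$, and $w>0$, put
\[
\tilde p(y+iy',\eta)=\sum_{|\alpha|\le2}\pa_y^\alpha p(y,\eta)\frac{(iy')^\alpha}{\alpha!},\qquad
M=M(z,w)=|p(y,\tau-iw,\xi)| .
\]
For $t\ge0$ we have $M\ge w^m$. Since $p$ and $p_\tau$ have real roots, we also have Laguerre's inequalities
\begin{equation}\label{eq:lag}
p\,p_{\tau\tau}\le p_\tau^2,\qquad p_\tau\,p_{\tau\tau\tau}\le p_{\tau\tau}^2\qquad (t\ge0).
\end{equation}

\begin{lem}\label{lem:der}
For $y\in\frac12B$, $t>0$, $|\eta|\le4$ and small $w$,
\[
|\pa_t^j\pa_Z^\alpha p(z)|\le CM\,(w\sqrt t)^{-j}w^{-|\alpha|},\qquad j+|\alpha|\le m+2 .
\]
\end{lem}

\begin{proof}
By Bronshtein's theorem \cite{Br,PR}, the ordered roots of a monic hyperbolic polynomial of degree $m$ with $C^m$ coefficients in an open set are locally Lipschitz, with constants controlled by the $C^m$ norms. Applying it after the substitution $t=s^2$, we see that the roots of $p$ are Lipschitz in $(\sqrt t,X)$. Hence $|p|\le CM$ on the box $t\le t'\le t+w\sqrt t$, $|Z'-Z|\le w$. As $M\ge w^m$, the Taylor polynomial of degree $m-1$ at $z$ satisfies the same bound. Rescaling the box gives the estimate of its coefficients. For $j+|\alpha|\ge m$ it suffices to use $M\ge w^m$.
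\end{proof}

Let $\rho=(0,\eta_0)$, $\eta_0\neq0$, be a critical point of $p^0$. Let $Z_0=(\tau_0,X_0)$ be its $Z$ component and $r$ the multiplicity of the root $\tau_0$. The Lipschitz property gives $|p^0|\le C(\sqrt t+|Z-Z_0|)^r$ for $t\ge0$, so $\pa_t^j\pa_Z^\alpha p^0(\rho)=0$ if $2j+|\alpha|<r$. For $r\ge3$ the quadratic part $p_\rho$ of $p^0$ at $\rho$ is therefore $t$ times a linear form. Effective hyperbolicity then means $p^0_{t\tau}(\rho)\ne0$, which forces $r=3$ (cf.\ \cite{IP}).

In the next two lemmas $z$ is close to $\rho$, $t>0$, and $w,\delta$ are small. First let $r=2$. Changing the sign of $p$, we may assume $p^0_{\tau\tau}(\rho)>0$. The function $f$ below is a time function as in \cite{N1}.

\begin{lem}\label{lem:double}
There is a linear form $f_0(t,X)$ such that $p_\rho>0$ on the segment $[H_t,H_{f_0}]$. For each $P$ there is a function $f(t,X)$, bounded in $C^2$, such that $|df-f_0|\le C(|z-\rho|+\delta)$ and
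\begin{equation}\label{eq:Mdouble}
M\ge cw\big(w+\min(t,|f|)\big).
\end{equation}
Moreover $|\tilde p(z+iwV)|\ge cM$ for all real vectors $V$ near this segment with zero $t$ component.
\end{lem}

\begin{proof}
Let $\Delta(t,X)=-\min_\tau p$, the minimum being taken near $\tau_0$. By \eqref{eq:lag}, $\Delta\ge0$ for $t\ge0$. Thus $p_\rho=l_0^2-\sum_{j\ge1}l_j^2$ with linear forms $l_j$, where $l_0$ is proportional to $\pa_\tau p_\rho$ and $\sum_{j\ge1}l_j(t,X)^2$ is the quadratic part of $\Delta$ for $p=p^0$.

Suppose that $p_\rho(H_{f_0})\le0$ for every $f_0$ in the span of the $l_j$, $j\ge1$. This reads $\{f_0,l_0\}^2\le\sum_{j\ge1}\{f_0,l_j\}^2$. Hence there are $c_j$ with $\sum c_j^2\le1$ such that $l=l_0-\sum c_jl_j$ Poisson commutes with all $l_j$, $j\ge1$, and so with $l_0$ too. Let $e$ be an eigenvector of the fundamental matrix with a nonzero real eigenvalue. Since $l$ and $p_\rho$ are conserved by the flow of $p_\rho$, both vanish at $e$. But $p_\rho\le0$ on $\ker l$, so $dp_\rho(e)$ is a multiple of $l$. Then $e$ is a multiple of $H_l$, which lies in the kernel of the fundamental matrix. This contradiction yields $f_0$ with $p_\rho(H_{f_0})>0$. We choose its sign so that $H_{f_0}$ and $H_t$ lie in the same convex component of $\{p_\rho>0\}$.

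The form $f_0$ is the derivative of $\sum_{j\ge1}l_j^2$ along a constant vector. Let $f$ be the derivative of $\Delta$ along that vector. Then $0\le\Delta-s|f|+Cs^2$ for $0<s\le ct$, so $\sqrt\Delta\ge c\min(t,|f|)$. By Lemma \ref{lem:der}, $M$ is comparable to $|p|+w|p_\tau|+w^2$. Since $\Delta\le|p|+Cp_\tau^2$, we obtain \eqref{eq:Mdouble}.

Finally let $\varphi(s)=p(z+sV)$, so that $\varphi''\ge c$ near $0$. Since $l_0(V)\ne0$, the line $z+sV$ meets $\{p_\tau=0\}$ at some $s_0$ with $|s_0|$ comparable to $|p_\tau(z)|$. There $\varphi\le0$, hence $\varphi(0)+s_0\varphi'(0)+cs_0^2\le0$. It follows that
\[
\varphi(0)\le C\varphi'(0)^2,\qquad |p_\tau(z)|\le C\big(|\varphi(0)|^{1/2}+|\varphi'(0)|\big).
\]
Now $\tilde p(z+iwV)=\varphi(0)-\frac12w^2\varphi''(0)+iw\varphi'(0)+O(w^3)$. By the first inequality its modulus is at least $c(|\varphi(0)|+w|\varphi'(0)|+w^2)$. By the second, this is at least $cM$.
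\end{proof}

Next let $r=3$. Dividing $p$ by a constant, we may assume $p^0_{t\tau}(\rho)=-1$. Then $p^0_{\tau\tau\tau}(\rho)>0$ by \eqref{eq:lag}. The Hessian of $p$ in $(t,\tau)$ has determinant close to $-1$. So for each $X$ there is a unique critical point $(\psi(X),\beta(X))$ of $p(\cdot,\cdot,X)$ near $(0,\tau_0)$, possibly with $\psi<0$. Put
\[
\hat t=t-\psi,\qquad \hat\tau=\tau-\beta,\qquad a(X)=p_{\tau\tau}(\psi,\beta,X).
\]
The functions $\psi,\beta,a$ are bounded in $C^2$, and $|\hat t|+|\hat\tau|$ is comparable to $|p_t|+|p_\tau|$. Both $a$ and $\nabla\psi$ are $O(|z-\rho|+\delta)$, because $\nabla_Zp^0_\tau(\rho)=0$.

\begin{lem}\label{lem:triple}
Let $\vartheta$ be small and $|z-\rho|+\delta\le\vartheta$. If $M\le\vartheta^2wt$, then $a\neq0$ and
\begin{gather}
|p_t|+|p_\tau|+w\le C\vartheta|a|,\label{eq:small}\\
p=p_*-\tfrac12(1+O(\vartheta))\,a\,p_t^2-(1+O(\vartheta))\,p_tp_\tau+O(p_\tau^2),\qquad ap_*\le0 .\label{eq:morse}
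\end{gather}
\end{lem}

\begin{proof}
Lemma \ref{lem:der} and $p_{\tau\tau\tau}\ge c$ give
\[
|p_\tau|\le C\vartheta^2t,\quad |p_t|\le C\vartheta^2\sqrt t,\quad w\le C\vartheta\sqrt t,\quad |p\,p_{\tau\tau}|\le C\vartheta^4t^2 .
\]
At the point $(0,Z)$ we thus have $p_\tau\ge t/4$, and $|p_{\tau\tau}|\ge c\sqrt t$ by \eqref{eq:lag}. This point is within $C\vartheta\sqrt t+t$ of the critical point. Hence $|a|\ge c\sqrt t$, and \eqref{eq:small} follows. Moreover $p_{\tau\tau}=a(1+O(\vartheta))$ within distance $C\vartheta|a|$ of the critical point.

Apply the first inequality of \eqref{eq:lag} at the two points $(t\pm\vartheta t,Z)$. There $p_\tau=O(\vartheta t)$, and $p$ equals $p(z)\pm\vartheta tp_t(z)+O(\vartheta^2t^2)$. With the appropriate sign we get $|ap_t|\le C\vartheta t$. Since
\[
|\hat t|\le C(|p_\tau|+|a\hat\tau|),\qquad |\hat\tau|\le C(|p_t|+|p_\tau|),
\]
we conclude that $|\hat t|\le C\vartheta t$, so $\psi>0$. Thus \eqref{eq:lag} holds at the critical point, and $p_*=p(\psi,\beta,X)$ satisfies $ap_*\le0$.

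Let $\pi=(p_t,p_\tau)(z)$. Let $\mathcal H_s$ be the Hessian of $p$ in $(t,\tau)$ at the point where $(p_t,p_\tau)=s\pi$. Then $p-p_*=\int_0^1s\,\langle\mathcal H_s^{-1}\pi,\pi\rangle\,ds$, which gives \eqref{eq:morse}.
\end{proof}

Let $\lambda,\Lambda\ge1$, and let $h>0$ be small, depending on $\lambda$ and $\Lambda$. We set
\[
\mu=\lambda h,\qquad b=\Lambda h\log(1/h),\qquad \bar t=t+b .
\]
From now on $\rho$ need not be a critical point.

\begin{prop}\label{prop:weight}
Let $\rho=(0,\eta_0)$, $\nu_0\ge0$ and $\frac12\le|(\eta_0,\nu_0)|\le2$. There are constants $R,\delta,\kappa,c,C>0$, independent of $\lambda,\Lambda$, with the following property. For each $P\in\cP(d,\delta)$ there is a locally $C^{1,1}$ function
\[
g=\kappa\mu(\log\bar t+g_1)+b\big(\sqrt{\bar t}+|Z-Z_0|^2\big)
\]
on $\mathcal O=\{|z-\rho|\le4R,\ \bar t>0\}$ such that
\begin{equation}\label{eq:gbounds}
|g_1|\le C\log(1/h),\qquad |\nabla_Zg|\le C\sqrt\mu,\qquad g''\le\tfrac12I,
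\end{equation}
and such that, whenever $|\nabla g(z)|\le2R$, $\nu\ge0$ and $|\nu-\nu_0|\le R$,
\begin{equation}\label{eq:ell}
\big|\tilde p\big(z+iH_g(z)+i\nu H_t\big)\big|\ge c\mu .
\end{equation}
\end{prop}

\begin{proof}
Take $g_1=0$ unless $\nu_0=0$ and $\rho$ is critical. At a double critical point take $g_1=\ash(f/\sqrt\mu)$. At a triple one take
\begin{gather*}
g_1=\ash\frac{\hat t}{\sqrt\mu}+\ep\Psi,\qquad \Psi=\ash\frac{\hat\tau}{\omega_-}-\ash\frac{\hat\tau}{\omega_+},\\
\omega^2=\mu+\hat t^{\,2},\qquad \omega_\pm^2=\omega^2+\mu^2/\bar t^{\,2}+a_\pm^2 .
\end{gather*}
We choose first $\kappa$, then $\ep=\vartheta^3$, and then $R,\delta\ll\ep$. Differentiation gives
\[
|d^j\Psi|\le C\big(|dz|/\omega+|dt|/\bar t\,\big)^j,\qquad j=1,2 .
\]
For small $\ep$ the term $dt^2/\bar t^{\,2}$ is absorbed by the Hessian of $\log\bar t$. Hence \eqref{eq:gbounds} holds in all cases if $\kappa$ is small.

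Let $\tilde p$ stand for the value in \eqref{eq:ell}. If $\nu_0>0$ or $p^0(\rho)\ne0$, then $|\tilde p|\ge c$ by continuity. So let $\nu_0=0$ and $p^0(\rho)=0$. If $t\le b$, then $g_t\ge\kappa\mu/(4b)$, which is a constant times $1/\log(1/h)$. Comparison with the polynomial at $t=0$ gives $|\tilde p|\ge c\,g_t^m-C\sqrt\mu\ge\mu$. We may therefore assume $t\ge b$, so that $t\le\bar t\le2t$.

{\it The case $dp^0(\rho)\ne0$.} Put $w=g_t+\nu$. Since $w\ge b/(2\sqrt{\bar t})$, we have
\begin{equation}\label{eq:pen}
\big|\nabla\big(b|Z-Z_0|^2\big)\big|\le CRw\sqrt t .
\end{equation}
Lemma \ref{lem:der} gives $|\tilde p|\ge M/2$, and also $M\ge cw\sqrt t$ because $|dp|\ge c$. As $w\ge\kappa\mu/\bar t$, we get \eqref{eq:ell}.

{\it The double case.} Put
\[
w=\nu+b/(2\sqrt{\bar t})+\kappa\mu/\bar t+\kappa\mu(f^2+\mu)^{-1/2}=O(R).
\]
Then \eqref{eq:pen} holds, and $H_g+\nu H_t=wV+g_\tau\pa_t$ with $V$ as in Lemma \ref{lem:double}. By Lemma \ref{lem:der}, the last term changes $\tilde p$ by $O(RM)$. Thus $|\tilde p|\ge cM$, and \eqref{eq:Mdouble} gives \eqref{eq:ell}.

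{\it The triple case.} Put $w=g_t+\nu=O(R)$. Then
\begin{equation}\label{eq:w}
w\ge\tfrac12\kappa\mu(1/\bar t+1/\omega)+b/(2\sqrt{\bar t}),\qquad |\nabla_Xg|\le C\ep w,
\end{equation}
and $g_\tau=\sigma+O(Rw\sqrt t)$, where
\[
\sigma=\ep\kappa\mu\,(\operatorname{sgn}a)\Big(\frac1\varrho-\frac1{\sqrt{\varrho^2+a^2}}\Big),\qquad
\varrho^2=\hat\tau^2+\omega^2+\mu^2/\bar t^{\,2}.
\]
From $\varrho\ge\omega$, $\varrho\ge\mu/\bar t$ and $\varrho\ge c|p_t|$ we obtain
\begin{equation}\label{eq:sigma}
|\sigma|\le2\ep w,\qquad |\sigma|(w+|p_t|)\le C\ep wt .
\end{equation}
Expand $\tilde p$ at $z$, and use Lemma \ref{lem:der} for the terms which do not contain $\sigma$. This yields
\begin{equation}\label{eq:exp}
\tilde p=p(y,\tau-iw,\xi)+i\sigma p_t-\sigma w+O(\ep)(M+|\sigma|w).
\end{equation}
If $M\ge\vartheta^2wt$, then \eqref{eq:sigma} gives $|\tilde p|\ge M/2\ge c\mu$.

Otherwise Lemma \ref{lem:triple} applies. Replacing $p(\tau)$ by $-p(-\tau)$ changes the signs of $a$ and $\sigma$ and preserves the modulus of the main term of \eqref{eq:exp}. So we may suppose $a,\sigma>0$. Set
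\[
A=\tfrac12aw^2+\sigma w,\qquad Y=\sigma|p_t|+w|p_\tau|,\qquad \Sigma=|p|+A+Y .
\]
By \eqref{eq:small} and \eqref{eq:exp},
\[
\tilde p=p-A+i(\sigma p_t-wp_\tau)+O(\vartheta\Sigma).
\]
We claim that $|p-A|+|\sigma p_t-wp_\tau|\ge c\Sigma$, with $c$ independent of $\vartheta$.

Suppose first that $\sigma p_t$ and $wp_\tau$ are nonzero, with ratio in $[\frac12,2]$. Then $|p_\tau|\le4\ep|p_t|$, and \eqref{eq:morse} gives $p\le-\frac12p_tp_\tau<0$. Hence
\[
|p-A|=|p|+A\ge(p_tp_\tau\sigma w)^{1/2}\ge cY,
\]
and the claim holds. In all other cases $|\sigma p_t-wp_\tau|\ge Y/3$, and the claim is clear if $p\le A/2$. If $p>A/2$, then \eqref{eq:morse} gives
\[
A\le Cp_\tau^2/a,\qquad A\le C(|p_tp_\tau|+p_\tau^2).
\]
Multiplying these by $\frac12aw^2$ and $\sigma w$ and adding, we get $A^2\le CY^2$. Since $|p|\le|p-A|+A$, the claim follows.

Thus $|\tilde p|\ge c\Sigma\ge c\sigma(w+|p_t|+|p_\tau|)$. Since $\omega\le|\hat t|+\mu/\omega$, we see from \eqref{eq:w} and \eqref{eq:small} that
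\[
\varrho\le C(w+|p_t|+|p_\tau|)\le C\vartheta a .
\]
Therefore $\sigma\ge\ep\kappa\mu/(2\varrho)$, and $|\tilde p|\ge c\sigma\varrho\ge c\mu$.
\end{proof}

\section{Microlocal estimates}

In this section the coefficients of $P$ are extended outside $B$ to functions with support in a fixed compact set. For $v\in C_0^\infty$ supported in $t\ge0$ put
\[
\cT v(y,\eta)=(2\pi h)^{-(n+1)/2}\int e^{i(y-y')\eta/h-|y-y'|^2/2h}\,v(y')\,dy' .
\]
By $|\cT v|$ we mean the largest modulus of a component. The support condition gives
\begin{equation}\label{eq:triv}
|\cT((hD)^\alpha v)(y,\eta)|\le C(1+|\eta|)^{|\alpha|}e^{-t_-^2/2h}\|v\|_0,\qquad |y|\le1 .
\end{equation}
For $\gamma\ge0$ with $\nu=h\gamma\le4$, let $P_h=h^me^{-\gamma t}Pe^{\gamma t}$. This is $p(y,hD_t-i\nu,hD_x)I$ plus $h$ times a polynomial in $hD$ whose coefficients are bounded in $C^d$.

\begin{lem}\label{lem:max}
Let $z_0=(y_0,\eta_0)$, $|y_0|\le1$, $|\eta_0|\le4$. Let $G$ be a real $C^{1,1}$ function on the ball $|z-z_0|\le\sqrt h$ with $G''\le I$, $|\nabla G(z_0)|\le1$ and $|G_\eta(z_0)|\le h^{1/3}$. Suppose that $e^{-G/h}|\cT v|$ attains its maximum over this ball at $z_0$. Then, at $z_0$,
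\[
\big(|\tilde p(z_0+\nabla G+iH_G+i\nu H_t)|-C_0h\big)|\cT v|\le|\cT P_hv|+C_d\,h^{(d-m-n-2)/3}e^{-t_-^2/2h}\|v\|_0 .
\]
The constant $C_0$ depends only on a bound for $\|P\|_{n+5}$.
\end{lem}

\begin{proof}
We have $\cT v=e^{-|\eta|^2/2h}V(y-i\eta)$ with $V$ entire. We may assume $\cT v(z_0)\ne0$. Let $j$ be the index of its largest component, and put
\[
y_*=y_0+G_y+iG_\eta,\quad \eta_*=\eta_0+G_\eta-iG_y,\quad
W(\omega)=e^{-i\eta_*\omega/h}\,\frac{V(y_0-i\eta_0+\omega)}{V_j(y_0-i\eta_0)},
\]
the derivatives of $G$ being taken at $z_0$. The function $e^{i\eta_*\omega/h}$ accounts for the linear part of $(G+|\eta|^2/2)/h$ at $z_0$. So the maximum property gives
\[
|W(\omega)|\le e^{|\omega|^2/h},\qquad |\omega|\le\sqrt h .
\]
Since $W_j$ is holomorphic and $W_j(0)=1$, this forces $W_j'(0)=0$.

We have $\cT(hDv)=hD_y\cT v$ and $\cT(e^{iy\zeta}v)(y,\eta)=e^{iy\zeta}\cT v(y,\eta-h\zeta)$. Hence
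\[
\frac{\cT(e^{iy\zeta}(hD)^\alpha v)(z_0)}{\cT v_j(z_0)}=e^{iy_*\zeta-h|\zeta|^2/2}\,\big((\eta_*+hD_\omega)^\alpha W\big)(ih\zeta).
\]
Let $|\zeta|\le h^{-1/3}$. By Cauchy's inequalities the right side is bounded. Because $W_j'(0)=0$, its $j$-th component is $e^{iy_*\zeta}\eta_*^\alpha+O(h(1+|\zeta|)^2)$. Replacing $e^{iy_*\zeta}$ by its Taylor polynomial of degree two in $\operatorname{Im}y_*$ costs $O(h|\zeta|^3)$.

Now write each coefficient $a$ of $P_h$ as a Fourier integral, and use
\[
\int(1+|\zeta|)^k|\hat a(\zeta)|\,d\zeta\le C\|a\|_{k+n+2}.
\]
For $|\zeta|\ge h^{-1/3}$ the Taylor polynomial is itself $O(h|\zeta|^3)$. Thus the contribution of $|\zeta|\le h^{-1/3}$ to $(\cT P_hv)_j(z_0)$ is
\[
\big(\tilde p((y_*,\eta_*)+i\nu H_t)+O(h\|P\|_{n+5})\big)\,\cT v_j(z_0).
\]
The other components of $v$ enter only through the lower order terms, which carry a factor $h$. The contribution of $|\zeta|\ge h^{-1/3}$ is estimated by \eqref{eq:triv}.
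\end{proof}

For fixed $h$ and $\nu$ set
\[
[f]=\sup\big\{e^{t_-^2/2h}|\cT f(y,\eta)|:\ y\in\tfrac14B,\ \tfrac14\le|(\eta,\nu)|\le4\big\},
\]
and let $k_0=2m+2n+5$.

\begin{prop}\label{prop:micro}
There are $N,d,\delta,R_1,h_0,C>0$ such that
\[
|\cT v(y,\eta)|\le Ch^{-N}[P_hv]+Ch^{k_0}\|v\|_0
\]
for $P\in\cP(d,\delta)$, $h\le h_0$, $|y|\le R_1$ and $\frac12\le|(\eta,\nu)|\le2$.
\end{prop}

\begin{proof}
By compactness it is enough to work near one pair $(\rho,\nu_0)$. Let $g$ be given by Proposition \ref{prop:weight}, with $R$ small. We use its sup-convolution, as in the theory of viscosity solutions \cite{CIL}:
\[
G(z)=\max_{z'\in\mathcal O}\big(g(z')-\tfrac12|z-z'|^2\big),\qquad |z-\rho|\le R .
\]
Comparison with $z'=(t_+,Z)$ shows that the maximum is attained at a point with $|z'-z|\le2R$. This point is interior, since $g\to-\infty$ as $\bar t\to0$. The function $G+|z|^2/2$ is the Legendre transform of $|z|^2/2-g$, whose Hessian is at least $\frac12I$. Hence $G\in C^{1,1}$, $-I\le G''\le I$, and
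\[
\nabla G(z)=\nabla g(z')=z'-z .
\]
In particular $z+\nabla G(z)+iH_G(z)=z'+iH_g(z')$. We fix $\lambda$ so that the right side of \eqref{eq:ell} is at least $(C_0+1)h$.

There is $N_0$, independent of $\Lambda$, such that for small $h$
\begin{equation}\label{eq:G}
-\tfrac12t_-^2+b|z-\rho|^2-N_0h\log\tfrac1h\ \le\ G(z)\ \le\ 2b|z-\rho|^{1/2}+N_0h\log\tfrac1h .
\end{equation}
For the lower bound take $z'=(\max(t,-b/2),Z)$. For the upper bound use \eqref{eq:gbounds} and $b\sqrt s-s^2/4\le Cb^{4/3}=o(h)$.

Let $\mathcal M$ be the maximum of $e^{-G/h}|\cT v|$ on $|z-\rho|\le R$, attained at $z_0$. If $|z_0-\rho|\ge R/2$, then \eqref{eq:triv} and \eqref{eq:G} give
\[
\mathcal M\le Ch^{\Lambda R^2/4-N_0}\|v\|_0 .
\]
Otherwise Lemma \ref{lem:max} applies, and together with \eqref{eq:ell} it gives
\[
\mathcal M\le h^{-N_0-1}\big([P_hv]+C_dh^{(d-m-n-2)/3}\|v\|_0\big).
\]
On the neighborhood $2\Lambda|z-\rho|^{1/2}\le1$ of $\rho$ we have $|\cT v|\le h^{-N_0-1}\mathcal M$. It remains to put $N=2N_0+2$ and to take $\Lambda$ and $d$ large.
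\end{proof}

\begin{cor}\label{cor:local}
There are $d,\delta,\gamma_0$ and a ball $B_1\subset B$ with center $0$ such that the following holds. Let $P\in\cP(d,\delta)$ have smooth coefficients, and let $u\in C^\infty(B)$ vanish for $t\le0$. Then, for $\gamma\ge\gamma_0$ and $s\ge0$,
\begin{gather}
\sum_{|\alpha|\le2m+n}\|e^{-\gamma t}\pa^\alpha u\|_{0,B_1}\le C\gamma^{-1}\big(\|Pu\|_d+\|e^{-\gamma t}u\|_0\big),\label{eq:low}\\
\|u\|_{s+m+n+1,B_1}\le C_s\big(\|Pu\|_{s+d}+\|P\|_{s+d}\|u\|_m+\|u\|_s\big).\label{eq:high}
\end{gather}
The norms on the right are taken in $B$, and the constants do not depend on $P$.
\end{cor}

\begin{proof}
We may assume $d\ge N+k_0$. Let $\chi\in C_0^\infty(B)$ equal $1$ on $\frac12B$. Let $\chi_1\in C_0^\infty(\frac12B\cap\{|y|<R_1\})$ equal $1$ on a ball $B_1$. We need two elementary facts. The first is
\begin{equation}\label{eq:FT}
|\widehat{\chi_1v}(\zeta)|\le C\sup\big\{|\cT v(y,\eta)|:\ |y|\le R_1,\ |\eta-h\zeta|\le\tfrac12\big\}+O(h^\infty)\|v\|_0 .
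\end{equation}
Indeed, $\int_{|y|\le R_1}e^{-iy\eta/h}\cT v\,dy$ is the Fourier transform at $\eta/h$ of $v$ times a function which is $1+O(h^\infty)$ on the support of $\chi_1$. Convolving with $\hat\chi_1$ gives \eqref{eq:FT}. The second is
\begin{equation}\label{eq:ibp}
[e^{-\gamma t}f]\le C_kh^k\|f\|_k\qquad\text{if }\operatorname{supp}f\subset2B\cap\{t\ge0\}.
\end{equation}
This follows by integration by parts, since the $y'$ gradient of $i(y-y')\eta-|y-y'|^2/2-\nu t'$ has modulus at least $1/8$.

Take $v=\chi e^{-\gamma t}u$ and $h=|(\zeta,\gamma)|^{-1}$. The commutator of $P$ with $\chi$ is supported away from $\frac14B$, so it contributes $O(h^\infty)\|e^{-\gamma t}u\|_0$ to $[P_hv]$. Proposition \ref{prop:micro}, \eqref{eq:FT} and \eqref{eq:ibp} give
\[
|\widehat{\chi_1v}(\zeta)|\le C|(\zeta,\gamma)|^{-k_0}\big(\|Pu\|_d+\|e^{-\gamma t}u\|_0\big),
\]
and \eqref{eq:low} follows by Fourier inversion.

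Here and below, $S_\theta$ denotes convolution with $\theta^{n+1}\varphi(\theta y)$. The function $\varphi\in C_0^\infty(\{t>0\})$ has integral $1$, and its other moments vanish up to the largest order of differentiation in use. Thus $S_\theta$ preserves the vanishing for $t\le0$, and
\begin{equation}\label{eq:smooth}
\|S_\theta v\|_{j+l}\le C\theta^l\|v\|_j,\qquad \|v-S_\theta v\|_j\le C\theta^{-l}\|v\|_{j+l}.
\end{equation}
To prove \eqref{eq:high}, take $\gamma=0$, $v=\chi u$, $h=1/|\zeta|$, $k=s+d$ and $\theta=h^{-1+1/k}$. By \eqref{eq:ibp} and \eqref{eq:smooth}, both $[S_\theta v]$ and $[(S_\theta a)D^\alpha S_\theta v]$ are $O(h^\infty)\|v\|_0$ for each coefficient $a$ of $P$. Also
\[
\|a-S_\theta a\|_0\le Ch^{k-1}\|P\|_k,\qquad \|v-S_\theta v\|_0\le Ch^{s-1}\|u\|_s .
\]
Applying Proposition \ref{prop:micro} to $v-S_\theta v$, we find for large $|\zeta|$
\[
|\widehat{\chi_1u}(\zeta)|\le C_sh^{k-1-N}\big(\|Pu\|_k+\|P\|_k\|u\|_m\big)+C_sh^{s-1+k_0}\|u\|_s .
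\]
This implies \eqref{eq:high}.
\end{proof}

\section{Tame estimates}

Let $\Omega_T=\{t+|x|^2\le T\}$, and let $E_T^k$ be the space of $v\in C^k(\Omega_T)$ vanishing for $t\le0$. For $T\le T_0$, extend $v$ across the boundary of $\Omega_T$ by Seeley's reflection \cite{Se} in the variable $t$, and cut off to $t\le2T_0$. The resulting operator $\cE$ is bounded in every $C^k$ norm, uniformly in $T$. It uses only values at earlier times, so $\cE v$ is supported in $\{t\ge0,\ |x|^2\le T\}$. Through $\cE$, the interpolation inequalities and the operators $S_\theta$ are available on $E_T^k$ with constants independent of $T$.

\begin{thm}\label{thm:lin}
There are $d,\delta,T_0>0$ such that the following holds for $P\in\cP(d,\delta)$ and $0<T\le T_0$, with constants independent of $P$ and $T$.

{\rm(i)} Every $u\in E_T^{d+m}$ satisfies $\|u\|_m\le C\|Pu\|_d$.

{\rm(ii)} If $P$ has $C^{k+d}$ coefficients and $f\in E_T^{k+d}$, then $Pu=f$ has a solution $u\in E_T^{k+m}$ such that
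\[
\|u\|_{s+m}\le C_s\big(\|f\|_{s+d}+\|P\|_{s+d}\|f\|_d\big),\qquad 0\le s\le k .
\]
\end{thm}

\begin{proof}
Compose the coefficients with $y\mapsto\chi(y)y$, where $0\le\chi\le1$ is a cutoff function, and shrink $B$. We may then assume that they are constant outside a compact set and that $p$ is hyperbolic for all $t\ge0$. Choose $d,\delta$ so that Corollary \ref{cor:local} holds in $\cP(d,2\delta)$.

Replace $p$ by
\[
p_\ep=\big(1-e(t)^2|\xi|^2\pa_\tau^2\big)^mp,\qquad e(t)=\ep+\ep_1\chi_2(t),\qquad 0<\ep\le\ep_1,
\]
where $\chi_2$ is smooth, $0\le\chi_2\le1$, $\chi_2=0$ for $t\le T_0$ and $\chi_2=1$ for $t\ge2T_0$. For real $c\ne0$, the operator $1+c\pa_\tau$ preserves hyperbolicity and lowers the multiplicity of each multiple root without creating new ones \cite{Nu}. So $p_\ep$ is strictly hyperbolic for $t\ge0$. By compactness, this is uniform in $P$ and $\ep$ for $t\ge2T_0$. We then mollify all coefficients, so slightly that these properties persist and the error tends to $0$ with $\ep$. Call the resulting operator $P_\ep$.

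The speed of propagation of $P_\ep$ is uniformly bounded. Let $f_\ep=S_{1/\ep}\cE f$, and let $u$ be the smooth solution of $P_\ep u=f_\ep$ in $t\le1$ which vanishes for $t\le0$ (see \cite[Section 23.2]{H}). We fix $T_0$ so small that, for small $\ep$, the part of the support of $u$ in $t\le3T_0$ lies in $B_1$. We also require the boundary of $\Omega_{T}$ to be spacelike in $t\ge0$. Next we fix $\ep_1$ so small that $P_\ep\in\cP(d,2\delta)$.

For $t\ge3T_0$ we have $P_\ep u=0$, and the energy inequality for strictly hyperbolic operators holds uniformly. Apply it to the derivatives of $u$, with the Moser estimate for the commutators, and use Sobolev's lemma. With norms taken in $t\le1$ unless indicated, we obtain
\begin{gather*}
\|e^{-\gamma t}u\|_0\le C\sum_{|\alpha|\le2m+n}\|e^{-\gamma t}\pa^\alpha u\|_{0,B_1},\qquad \|u\|_m\le C\|u\|_{2m+n,B_1},\\
\|u\|_s\le C_s\big(\|u\|_{s+m+n,B_1}+\|P\|_{s+d}\|u\|_m\big),
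\end{gather*}
where $C$ does not depend on $\gamma$. For a fixed large $\gamma$, the first line and \eqref{eq:low} give
\begin{equation}\label{eq:basic}
\|u\|_m\le C\|f\|_d .
\end{equation}
The second line and \eqref{eq:high} then give
\[
\|u\|_s\le C_s\big(\|f\|_{s+d}+\|P\|_{s+d}\|f\|_d+\|u\|_{s-1}\big),
\]
and the last term is removed by induction on $s$. On $\Omega_T$ we have $P_\ep\to P$ and $f_\ep\to f$ as $\ep\to0$. Ascoli's theorem gives (ii), after increasing $d$ by $m+1$.

Let now $u\in E_T^{d+m}$. By approximation, \eqref{eq:basic} also holds for the solution of $P_\ep u'=\cE P_\ep u$ vanishing for $t\le0$. Since $P_\ep$ is strictly hyperbolic, $u'=u$ in $\Omega_T$. Hence $\|u\|_m\le C\|P_\ep u\|_d$ in $\Omega_T$, and (i) follows as $\ep\to0$.
\end{proof}

\section{Nonlinear problem}

We return to \eqref{eq:CP}. The data are defined for $|x|\le\delta_0$, and we put $\Omega_T^+=\Omega_T\cap\{t\ge0\}$.

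\begin{thm}\label{thm:main}
Let $\phi^0$ be $C^\infty$ data satisfying {\rm(A)} and {\rm(B)}. There exist an integer $\ell$ and $T,\delta_1>0$ with the following property. Let $2\ell\le k\le\infty$, and let $\phi\in C^k$ be admissible data with $\|\phi-\phi^0\|_{2\ell}\le\delta_1$. Then \eqref{eq:CP} has a solution $u\in C^{k-\ell}(\Omega_T^+)$. For each $T'\le T$ it is the only solution in $C^\ell(\Omega_{T'}^+)$. On the set of these data, the map $\phi\mapsto u$ is continuous from $C^k$ to $C^{k-\ell}$.
\end{thm}

\begin{proof}
By the uniqueness assertion it suffices to treat finite $k$.

{\it Reduction.} The equation determines the traces $\pa_t^ju(0,\cdot)\in C^{k-j}$, $j\le k$. Let $u_{\phi^0}$ be a smooth function with the traces corresponding to $\phi^0$. There is $u_\phi\in C^k$ with the traces corresponding to $\phi$ and with $\|u_\phi-u_{\phi^0}\|_{2\ell}\le C\delta_1$. To obtain it, extend the difference of the traces by Whitney's theorem, once to the order $2\ell$ and once to the order $k$. Both extensions are smooth for $t\ne0$, and we use a cutoff to pass to the second one in a thin neighborhood of $t=0$. The function $u_\phi$ stays bounded in $C^k$ when $\phi$ does.

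We look for $u=u_\phi+v$ with $v$ vanishing for $t\le0$. Put
\[
\Phi(v)=\pa_t^q(u_\phi+v)-F\big(y,J(u_\phi+v)\big)\quad\text{for }t\ge0,
\]
and $\Phi(v)=0$ for $t<0$. Then $\Phi$ maps $E_T^{s+q}$ to $E_T^s$ for $s+q\le k$.

Let $\cL_v$ be the linearization of the equation at $u_\phi+\cE v$. Let $U=J(u_\phi+\cE v)$ and $\mathcal Q_v=Q(y,U,\pa_y)$. If $\cE v$ and $u_\phi-u_{\phi^0}$ have $C^{K+q+1}$ norms at most $1$, then $|U-J_\phi|\le Ct^{K+1}$. By (A), $p(y,U,\eta)$ is therefore hyperbolic for $t\ge0$ in a fixed ball $B$. By \eqref{eq:LQ}, the operators $i^{-m}\cL_v\mathcal Q_v$ and $i^{-m}\mathcal Q_v\cL_v$ have the form \eqref{eq:P}. For $\phi=\phi^0$, $v=0$ they are effectively hyperbolic at the origin by (B), since $K\ge2$.

Apply Theorem \ref{thm:lin}(ii) to the first operator and Theorem \ref{thm:lin}(i) to the second. We obtain $d\ge K+q+1$, $\delta$ and $T_0$ with the following property. If $T\le T_0$ and $\|v\|_d,\ \|u_\phi-u_{\phi^0}\|_d\le\delta$, then for smooth $v$ and $e\in E_T^{k-d}$ the equation $\cL_vw=e$ has a solution with
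\begin{equation}\label{eq:inv}
\|w\|_s\le C_s\big(\|e\|_{s+d}+\|v\|_{s+d}\|e\|_d\big),\qquad s\le k-2d .
\end{equation}
Under the same smallness conditions,
\begin{equation}\label{eq:apr}
\|w\|_0\le C\|\cL_vw\|_d,\qquad v,w\in E_T^{2d}.
\end{equation}
For $v,w$ bounded in $C^{2d}$, the usual estimates for compositions give
\begin{equation}\label{eq:comp}
\begin{gathered}
\|\Phi(v)\|_{s+d}\le C_s(1+\|v\|_{s+2d}),\qquad \|\cL_vw\|_d\le C\|w\|_{2d},\\
\|\Phi(v+w)-\Phi(v)-\cL_vw\|_d\le C\|w\|_{2d}^2 .
\end{gathered}
\end{equation}
The constants are independent of $T$, and $C_s$ depends on $\phi$ only through $\|u_\phi\|_{s+2d}$. We take $\ell=51d$, and then $\delta_1$ small.

{\it Existence.} We use Moser's iteration \cite{Mo}. Let $\theta_{j+1}=\theta_j^{3/2}$, $v_0=0$, and
\[
\cL_{v_j}w_j=-\Phi(v_j),\qquad v_{j+1}=v_j+S_{\theta_j}w_j .
\]
We claim that, if $\theta_0$ is large and then $T$ is small,
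\begin{equation}\label{eq:ind}
\|\Phi(v_j)\|_d\le\theta_j^{-5d},\qquad 1+\|v_j\|_{102d}\le\theta_j^{5d},\qquad \|v_j\|_{10d}\le\delta/2 .
\end{equation}
For $j=0$ this holds because $\|\Phi(0)\|_d\le CT$. Assume it up to the index $j$. By \eqref{eq:inv} and \eqref{eq:comp}, $\|w_j\|_0\le C\theta_j^{-5d}$ and $\|w_j\|_{100d}\le C\theta_j^{5d}$. Interpolation gives $\|w_j\|_{10d}\le C\theta_j^{-4d}$, and the third inequality for $j+1$ follows by summation. Furthermore
\[
\|v_{j+1}\|_{102d}\le C\theta_j^{7d},\qquad
\|\Phi(v_{j+1})\|_d\le C\|w_j-S_{\theta_j}w_j\|_{2d}+C\|w_j\|_{2d}^2\le C\theta_j^{-8d}.
\]
Since $\theta_{j+1}^{5d}=\theta_j^{15d/2}$, this proves \eqref{eq:ind}. Thus $v_j$ converges in $E_T^{10d}$ to a solution $v$ of $\Phi(v)=0$. The choice of $T$ does not depend on $k$ or $\phi$.

{\it Regularity.} Let $k'=k-2d$, and suppose that $v\in E_T^s$ with $10d\le s\le k'-10d$. For large $\theta$ put $v^\theta=S_\theta v+w$, where $\cL_{S_\theta v}w=-\Phi(S_\theta v)$. By \eqref{eq:inv} and \eqref{eq:comp},
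\[
\|v^\theta\|_{k'}\le C\theta^{k'+2d-s}.
\]
Since $\Phi(v)=0$, we get from \eqref{eq:apr} and \eqref{eq:comp}
\[
\|v-v^\theta\|_0\le C\|v-S_\theta v\|_{2d}^2\le C\theta^{4d-2s}.
\]
By interpolation, $\|v^{2\theta}-v^\theta\|_{s+1}$ is bounded by a negative power of $\theta$, because
\[
\frac{2s-4d}{s+1}\ge\frac{16}{11}>\frac43\ge\frac{k'+2d-s}{k'-s-1}.
\]
Summing over dyadic $\theta$ gives $v\in E_T^{s+1}$. By induction $v\in E_T^{k-12d}$, and $v$ is bounded in this space when $\phi$ is bounded in $C^k$.

{\it Uniqueness and continuity.} Let $u'\in C^{10d}(\Omega_{T'}^+)$ be another solution. It has the same traces as $u$ up to the order $10d$, so $w=u'-u$, extended by zero, belongs to $E_{T'}^{10d}$. By \eqref{eq:apr}, \eqref{eq:comp} and interpolation,
\[
\|w\|_0\le C\|w\|_{2d}^2\le C'\|w\|_0^{8/5}\qquad\text{in }\Omega_{T''},
\]
uniformly for $T''\le T'$. The norm $\|w\|_0$ in $\Omega_{T''}$ is continuous in $T''$ and tends to $0$ with $T''$. Hence it vanishes identically. Finally, let the data converge in $C^k$. The solutions are then relatively compact in $C^{k-\ell}$, and by uniqueness they converge to the solution with the limit data.
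\end{proof}

If the discriminant vanishes to finite order on the formal solution, no assumption on $F$ at other values of $U$ is needed. The case $m=j=3$ of the next statement covers the principal symbols considered in \cite{NP2}.

\begin{cor}\label{cor:disc}
Let $u^0$ be a smooth function which has the data $\phi$ and satisfies the equation in \eqref{eq:CP} to infinite order at $t=0$. Suppose that $p(y,Ju^0,\eta)$ is hyperbolic for $t\ge0$ and effectively hyperbolic at the origin, and that its discriminant is at least $ct^j$ on $|\xi|=1$ for some $c>0$ and $j$. Then \eqref{eq:CP} has a unique $C^\infty$ solution near the origin in $t\ge0$.
\end{cor}

\begin{proof}
Take $K\ge j+2$. For small $t>0$ the discriminant stays positive on the ball $|U-Ju^0|\le2t^K$, so the roots stay real there. Since $J_\phi-Ju^0=O(t^{K+1})$, condition (A) holds for small $\delta_0$.
\end{proof}

For a linear system, (A) and (B) do not involve the data, and the domain of existence is given directly by Theorem \ref{thm:lin}. Complex coefficients are included by separating real and imaginary parts. We thus obtain the following statement, whose scalar case is the theorem of \cite{N3}.

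\begin{cor}
Consider a linear system with smooth coefficients whose principal symbol satisfies \eqref{eq:LQ}. If $p$ is hyperbolic for $t\ge0$ and effectively hyperbolic at the origin, then the system is strongly hyperbolic there: whatever the lower order terms, the local Cauchy problem in $t\ge0$ is $C^\infty$ well posed.
\end{cor}

\end{document}
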